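\documentclass{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[mathscr]{eucal}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\SSets}{s\mathcal{S}ets}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\map}{\operatorname{map}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\cosk}{\operatorname{cosk}_0}
\newcommand{\Ho}{\operatorname{Ho}}
\newcommand{\ob}{\operatorname{ob}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Secat}{\mathcal Se \mathcal Cat}
\newcommand{\css}{\mathcal{CSS}}
\newcommand{\Thetansp}{\Theta_nSp}
\newcommand{\sPsh}{s\mathcal{PS}h}
\newcommand{\C}{\mathcal C}
\newcommand{\SD}{\mathcal S^\Delta}
\newcommand{\ST}{\mathcal S^\Theta}
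\def\noloc{\;{:}\,}

\begin{document}

\title[Objectwise comparison of models]{An objectwise comparison of models for $(\infty,n)$-categories}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{18N65, 18N40, 55U35}

\keywords{$(\infty,n)$-categories, $\Theta_n$-spaces, complete Segal objects, Segal categories}

\begin{abstract}
In this paper we give a short proof of the theorem of Bergner and Rezk that the model categories for Segal category objects in $\Theta_n$-spaces, for complete Segal objects in $\Theta_n$-spaces, and for $\Theta_{n+1}$-spaces are Quillen equivalent. Both Quillen equivalences come from one criterion, which tests a map at each object of $\Theta_n$ separately, in the model category for ordinary complete Segal spaces.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{rezktheta}, Rezk introduced $\Theta_n$-spaces and conjectured that categories enriched in them have the same homotopy theory as $\Theta_{n+1}$-spaces. Bergner and Rezk proved this conjecture in two papers. In \cite{part1} they pass from enriched categories to Segal category objects, and the main theorem of \cite{part2} supplies the remaining Quillen equivalences
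\[ \Secat(\Thetansp) \rightleftarrows \css(\Thetansp) \leftrightarrows \Theta_{n+1}Sp, \]
whose middle term is the model category for complete Segal objects. The equivalence on the left is due to Bergner when $n=0$ \cite{thesis}. The one on the right is proved in \cite{part2} with $\Thetansp$ replaced by any localization of simplicial presheaves on a category $\C$ with a terminal object.

In this paper, we reprove both equivalences, with the same functors and in the same generality (Theorems \ref{thetamain} and \ref{secatmain}). A simplicial object in presheaves on $\C$ gives a simplicial space at each object of $\C$. Call a map an objectwise equivalence if it gives a weak equivalence in the complete Segal space model structure at each object. Such a map need not be a weak equivalence in the model structure for complete Segal objects, where completeness is imposed only at the terminal object. However, it is one if its source and target are essentially constant in degree zero (Proposition \ref{key}). The reason is that completing a complete Segal object objectwise changes neither its mapping spaces nor its space of objects at the terminal object, and maps out of such a source see nothing else.

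This criterion turns the essential step of each comparison into a familiar fact. For $\Theta_{n+1}$-spaces, the fact is that a graph is weakly equivalent to the nerve of its free category. For Segal category objects, it is Rezk's description of the weak equivalences between ordinary Segal spaces \cite[7.7]{rezk}. Apart from standard model category theory, Rezk's theorem is the only result on which the argument relies. It involves no enrichment, and the completion functor behind it is also an input to \cite{part2}. We take only definitions from \cite{part2}. In particular, we do not need the calculations with the intertwining functor, the analysis of the derived unit, the cartesian structures on Segal objects, the categorical homotopies, the descent lemma, or the result of Johnson-Freyd and Scheimbauer \cite{jfs} used there. As a by-product, the comparison with Segal category objects extends from $\Theta_n$ to every $\C$ as above.

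Several ingredients have precedents. The closest is in work of Rasekh \cite[\S 1]{rasekh} on Segal spaces enriched in simplicial presheaves. He combines objectwise completion with restriction to a constant space of objects, and identifies enriched Dwyer-Kan equivalences with objectwise ones. Our Section \ref{objsec} is a self-contained version of these ideas which allows an arbitrary localization. The same two-step completion occurs in \cite[8.19]{part2}, and the filtration in Lemma \ref{graph} is the standard one \cite[Tag 00J6]{kerodon}; compare \cite[3.8]{part2}. What we contribute is the short route from these ideas to the two Quillen equivalences.

There are also other approaches. Completion theorems in enriched settings are proved by Lurie \cite[\S 1.2]{lurie2}, Gepner and Haugseng \cite[\S 5]{gh}, and Tuominen \cite{tuominen}. Comparisons of $\Theta_n$-spaces with iterated Segal spaces, as $(\infty,1)$-categories, are given by Barwick and Schommer-Pries \cite{bsp} and Haugseng \cite{haugseng}. Bergner and Rezk discuss iterated Segal spaces as an application of their theorem \cite[\S 7]{part2}, and we do not revisit that application.

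The paper is organized as follows. Section 2 contains background on localizations and Segal spaces, and Section 3 recalls complete Segal objects. In Section 4 we prove the objectwise criterion. We apply it to $\Theta$-objects in Section 5 and to Segal category objects in Section 6. Numbered references to \cite{part2} are to its arXiv version.

\section{Background and notation}

\subsection*{Simplicial presheaves}

For a small category $\mathcal A$, let $\sPsh(\mathcal A)$ be the category of functors $\mathcal A^{op} \rightarrow \SSets$. We write $Fa$ for the presheaf represented by $a$, and $\Map$ for the simplicial mapping space. In the injective model structure, the cofibrations are the monomorphisms and the weak equivalences are levelwise. This structure is proper and simplicial, and its fibrations are in particular levelwise fibrations.

The localization $\sPsh(\mathcal A)_{\mathcal S}$ at a set of maps $\mathcal S$ has the same cofibrations \cite[4.1.1]{hirsch}. Its fibrant objects are the injective fibrant $W$ for which $\Map(s,W)$ is a weak equivalence for all $s \in \mathcal S$. A map $f$ is in its class $\overline{\mathcal S}$ of weak equivalences if and only if $\Map(f,W)$ is a weak equivalence for all such $W$. An object is $\mathcal S$-\emph{local} if it is levelwise weakly equivalent to a fibrant one. Levelwise weak equivalences lie in $\overline{\mathcal S}$, and a map in $\overline{\mathcal S}$ between $\mathcal S$-local objects is a levelwise weak equivalence.

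We recognize both Quillen equivalences by the following form of \cite[1.3.16]{hovey}.

\begin{lemma} \label{criterion}
Let $\Phi$ be a functor between model categories with right adjoint $\Psi$. Suppose that $\Phi$ preserves cofibrations, that it preserves and reflects weak equivalences, and that the counit $\Phi\Psi W \rightarrow W$ is a weak equivalence for every fibrant $W$. Then $(\Phi,\Psi)$ is a Quillen equivalence.
\end{lemma}

\begin{proof}
The functor $\Phi$ is left Quillen. For fibrant $W$, a map $X \rightarrow \Psi W$ is a weak equivalence if and only if its adjoint $\Phi X \rightarrow \Phi\Psi W \rightarrow W$ is.
\end{proof}

\subsection*{Segal spaces}

For a simplicial space $Z$, let $\map_Z(x,y)$ be the homotopy fiber of $Z_1 \rightarrow Z_0^2$ over $(x,y)$. The \emph{Segal condition} asks that the maps $Z_m \rightarrow Z_1 \times^h_{Z_0} \cdots \times^h_{Z_0} Z_1$ be weak equivalences for $m \geq 2$. Equivalently, the homotopy fiber of $Z_m \rightarrow Z_0^{m+1}$ over each $(x_0,\dots,x_m)$ maps by a weak equivalence to $\prod_i \map_Z(x_{i-1},x_i)$. A \emph{Segal space} is an injective (that is, Reedy) fibrant simplicial space satisfying this condition.

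A Segal space has a homotopy category $\Ho(Z)$, whose objects are the points of $Z_0$ and whose morphism sets are the $\pi_0\map_Z(x,y)$. It is \emph{complete} if $Z_0$ maps by a weak equivalence to the union of the components of $Z_1$ that are invertible in $\Ho(Z)$. Points in the same component of $Z_0$ are isomorphic in $\Ho(Z)$, and the converse holds if $Z$ is complete \cite[\S\S 5--6]{rezk}. A map of Segal spaces is \emph{fully faithful} if it induces weak equivalences on mapping spaces, \emph{essentially surjective} if it is so on homotopy categories, and a \emph{Dwyer-Kan equivalence} if it is both. These notions are invariant under levelwise weak equivalence, so we use them for all simplicial spaces satisfying the Segal condition.

Let $G[m] \subseteq F[m]$ be the union of the edges from $i-1$ to $i$, and let $E$ be the discrete nerve of the contractible groupoid on two objects. Let $\css$ be the localization of $\sPsh(\Delta)$ at the maps $G[m] \rightarrow F[m]$ and $E \rightarrow F[0]$. Its fibrant objects are the complete Segal spaces \cite[7.2]{rezk}.

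\begin{theorem} \cite[7.7]{rezk} \label{rezkthm}
A map of Segal spaces is a weak equivalence in $\css$ if and only if it is a Dwyer-Kan equivalence.
\end{theorem}

\section{Complete Segal objects in $\sPsh(\Delta \times \C)$}

From now on, $\C$ is a small category with a terminal object $t$, and $\mathcal S$ is a set of maps in $\sPsh(\C)$. In this section we recall complete Segal objects and describe the one construction on them that we need.

An object $W$ of $\sPsh(\Delta \times \C)$ determines presheaves $W_m = W([m],-)$ on $\C$ and simplicial spaces $W(-,c)$. We regard a space as a constant presheaf on $\C$; this embedding is left adjoint to evaluation at $t$. Let $\ob(W)$ be the set of points of $W_0(t)$. For $x,y \in \ob(W)$, the \emph{mapping object} $M_W(x,y)$ is the levelwise homotopy fiber of $W_1 \rightarrow W_0^2$ over $(x,y)$, so that its value at $c$ is $\map_{W(-,c)}(x,y)$. Up to levelwise weak equivalence, it depends only on the components of $x$ and $y$ in $W_0(t)$. If $W$ is injective fibrant, we can use the strict fiber.

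\begin{definition} \cite[5.1, 5.3]{part2} \label{cssobj}
Consider the following conditions on $W$.
\begin{enumerate}
\item \label{seg} Each $W(-,c)$ satisfies the Segal condition.
\item \label{loc} Each $M_W(x,y)$ is $\mathcal S$-local.
\item \label{cpt} The simplicial space $W(-,t)$ is complete.
\item \label{glob} Each map $W_0(t) \rightarrow W_0(c)$ is a weak equivalence.
\end{enumerate}
An injective fibrant $W$ is a \emph{Segal object} if it satisfies \eqref{seg} and \eqref{loc}, and a \emph{complete Segal object} if it satisfies all four. We call any $W$ satisfying \eqref{glob} \emph{globular}.
\end{definition}

For $A$ in $\sPsh(\C)$, let $\Sigma A = (F[1] \times A) \cup_{\partial F[1] \times A} \partial F[1]$. Let $\SD$ consist of the maps
\[ G[m] \times Fc \rightarrow F[m] \times Fc, \qquad \Sigma(s) \ \ (s \in \mathcal S), \qquad E \rightarrow F[0], \qquad Fc \rightarrow Ft. \]
For injective fibrant $W$, these four families impose the four conditions, in order. For the second family, note that $\Map(\Sigma A,W) \rightarrow W_0(t)^2$ is a fibration with fibers $\Map(A,M_W(x,y))$. Thus the fibrant objects of $\sPsh(\Delta \times \C)_{\SD}$ are the complete Segal objects, and the $\SD$-local objects are those satisfying \eqref{seg}--\eqref{glob}.

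We now describe how to change the objects of $W$. The functor $U \mapsto U_0$ has a right adjoint $\cosk$, given by $(\cosk A)_m = A^{m+1}$. For a map $A \rightarrow W_0$ in $\sPsh(\C)$, define
\[ W|_A = W \times_{\cosk W_0} \cosk A. \]
Then $(W|_A)_0 = A$, and for every $U$ we have
\begin{equation} \label{pullback} \tag{$*$}
\Map(U,W|_A) \cong \Map(U,W) \times_{\Map(U_0,W_0)} \Map(U_0,A).
\end{equation}

\begin{lemma} \label{change}
Let $W$ be injective fibrant, and let $A \rightarrow W_0$ be any map.
\begin{enumerate}[(a)]
\item The presheaf $W_0$ is injective fibrant, and $W \rightarrow \cosk W_0$ is an injective fibration. If $A$ is injective fibrant, then so is $W|_A$.
\item If $W$ satisfies \eqref{seg}, then so does $W|_A$, and $W|_A \rightarrow W$ is fully faithful at each object of $\C$.
\end{enumerate}
\end{lemma}

\begin{proof}
The functor $U \mapsto U_0$ and its left adjoint, which forms constant simplicial objects, both preserve monomorphisms and levelwise weak equivalences. Hence $U \mapsto U_0$ and $\cosk$ preserve injective fibrant objects. A lifting problem for $W \rightarrow \cosk W_0$ against an injective acyclic cofibration $B \rightarrow B'$ amounts to extending a map into $W$ along $B \cup_{B_0} B'_0 \rightarrow B'$, which is again an injective acyclic cofibration. This proves (a).

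By (a), the maps $W_m(c) \rightarrow W_0(c)^{m+1}$ are fibrations. The corresponding maps for $W|_A$ are pullbacks of them, and so have the same homotopy fibers. Both claims of (b) are statements about these fibers.
\end{proof}

\section{Objectwise equivalences of Segal objects} \label{objsec}

In this section we show that the weak equivalences we need can be recognized one object of $\C$ at a time.

\begin{definition}
A map $f$ in $\sPsh(\Delta \times \C)$ is an \emph{objectwise equivalence} if $f(-,c)$ is a weak equivalence in $\css$ for every object $c$ of $\C$.
\end{definition}

Since $\css$ is combinatorial, the monomorphisms and the objectwise equivalences are the cofibrations and weak equivalences of a combinatorial model structure on functors $\C^{op} \rightarrow \css$ \cite[A.2.8.2]{htt}. It is simplicial, as the pushout-product axiom can be checked objectwise. Let $W \rightarrow \widehat W$ be a functorial fibrant replacement in this structure. Then $\Map(f,\widehat W)$ is a weak equivalence for every objectwise equivalence $f$. Moreover, $\widehat W$ is injective fibrant and each $\widehat W(-,c)$ is a complete Segal space. Indeed, the acyclic cofibrations of this structure include the injective ones, as well as the maps $j \times Fc$ for $j$ an acyclic cofibration of $\css$.

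\begin{prop} \label{key}
An objectwise equivalence between globular objects lies in $\overline{\SD}$.
\end{prop}

\begin{proof}
Let $W$ be a complete Segal object. Since $\Map(-,\widehat W)$ takes objectwise equivalences to weak equivalences, it suffices to show that $\Map(U,W) \rightarrow \Map(U,\widehat W)$ is a weak equivalence for every globular $U$. Factor $W \rightarrow \widehat W$ as
\[ W \rightarrow P \rightarrow \widehat W, \qquad P = \widehat W|_{W_0}. \]

By Theorem \ref{rezkthm}, $W \rightarrow \widehat W$ is fully faithful at each $c$. Hence so is $W \rightarrow P$, by Lemma \ref{change}. As this map is the identity in degree zero, the Segal condition makes it a levelwise weak equivalence. Both $W$ and $P$ are injective fibrant, so $\Map(U,W) \rightarrow \Map(U,P)$ is a weak equivalence.

By \eqref{pullback} and Lemma \ref{change}, the map $\Map(U,P) \rightarrow \Map(U,\widehat W)$ is the pullback along a fibration of
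\[ \Map(U_0,W_0) \rightarrow \Map(U_0,\widehat W_0). \]
Since $U$ is globular, we may replace $U_0$ here by the constant presheaf $U_0(t)$, which gives the map
\[ \Map(U_0(t),W_0(t)) \rightarrow \Map(U_0(t),\widehat W_0(t)). \]
This map is a weak equivalence, because $W(-,t) \rightarrow \widehat W(-,t)$ is a weak equivalence between complete Segal spaces and is therefore a levelwise one.
\end{proof}

For the comparison with Segal category objects we also need a converse.

\begin{definition} \cite[8.2]{part2}
A map $f \colon U \rightarrow V$ between objects satisfying \eqref{seg} and \eqref{loc} is a \emph{Dwyer-Kan equivalence} if each map $M_U(x,y) \rightarrow M_V(fx,fy)$ lies in $\overline{\mathcal S}$ and $\Ho(U(-,t)) \rightarrow \Ho(V(-,t))$ is an equivalence of categories.
\end{definition}

\begin{theorem} \label{dk}
For a map $f \colon U \rightarrow V$ between globular objects satisfying \eqref{seg} and \eqref{loc}, the following are equivalent:
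\begin{enumerate}[(i)]
\item $f$ is a Dwyer-Kan equivalence;
\item $f$ is an objectwise equivalence;
\item $f$ lies in $\overline{\SD}$.
\end{enumerate}
\end{theorem}

\begin{proof}
The mapping objects are $\mathcal S$-local, so (i) says that $f(-,t)$ is essentially surjective and that each $f(-,c)$ induces weak equivalences on the mapping spaces between points coming from $\ob(U)$. By globularity, every component of $U_0(c)$ or $V_0(c)$ contains a point coming from $\ob(U)$ or $\ob(V)$, respectively. Hence (i) holds if and only if every $f(-,c)$ is a Dwyer-Kan equivalence, which is (ii) by Theorem \ref{rezkthm}. Proposition \ref{key} shows that (ii) implies (iii).

Assume (iii). We may suppose that $U_0$ and $V_0$ are constant presheaves: take an injective fibrant replacement of $f$, and then use the natural map $U|_{U_0(t)} \rightarrow U$, which is a levelwise weak equivalence by Lemma \ref{change}(a). Now $U \rightarrow \widehat U$ factors naturally as
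\[ U \rightarrow U' \rightarrow \widehat U, \qquad U' = \widehat U|_{\widehat U_0(t)}. \]
At each $c$, the second map is fully faithful by Lemma \ref{change}, and it is essentially surjective because the composite is. So the second map is an objectwise equivalence, and hence so is the first.

We claim that $U'$ is $\SD$-local. It satisfies \eqref{seg} by Lemma \ref{change}, \eqref{glob} by construction, and \eqref{cpt} because $U'(-,t) = \widehat U(-,t)$. By essential surjectivity and completeness at $t$, every component of $U'_0(t)$ meets the image of $\ob(U)$. As $U \rightarrow U'$ is fully faithful at each $c$, every mapping object of $U'$ is therefore levelwise weakly equivalent to one of $U$, which gives \eqref{loc}.

By Proposition \ref{key}, the maps $U \rightarrow U'$ and $V \rightarrow V'$ lie in $\overline{\SD}$, and hence so does $f' \colon U' \rightarrow V'$. Being a map between local objects, $f'$ is a levelwise weak equivalence. Then (ii) follows by the two-out-of-three property.
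\end{proof}

\begin{remark}
Globularity cannot be omitted. If $\sPsh(\C)_{\mathcal S} = \css$ and $c=[1]$, then the map $Fc \rightarrow Ft$ in $\SD$ is a map of Segal objects, but the homotopy category of its source is discrete on two objects. The hypothesis should thus be added to \cite[8.18]{part2}; it holds wherever that result is applied there.
\end{remark}

\section{Comparison with $\Theta$-objects} \label{thetasec}

In this section we prove the first Quillen equivalence. The category $\Theta\C$ \cite{berger}, \cite[3.2]{rezktheta} has objects $[m](c_1,\dots,c_m)$. A morphism $[k](b_1,\dots,b_k) \rightarrow [m](c_1,\dots,c_m)$ consists of a map $\delta \colon [k] \rightarrow [m]$ and a map $b_i \rightarrow c_j$ for each $i$ and $j$ with $\delta(i-1) < j \leq \delta(i)$. The functor
\[ d \colon \Delta \times \C \rightarrow \Theta\C, \qquad d([m],c) = [m](c,\dots,c), \]
induces a restriction functor $d^*$ on simplicial presheaves, with right adjoint $d_*$. Every $d^*X$ is globular, since $(d^*X)_0$ is constant. For $\underline c = (c_1,\dots,c_m)$, let
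\[ \varphi^{\underline c} \colon F[1](c_1) \cup_{F[0]} \cdots \cup_{F[0]} F[1](c_m) \rightarrow F[m](c_1,\dots,c_m) \]
be the inclusion of the spine.

\begin{definition} \cite[4.1]{part2} \label{thetaobj}
An injective fibrant object $X$ of $\sPsh(\Theta\C)$ is a $\Theta$-\emph{object} if every $\Map(\varphi^{\underline c},X)$ is a weak equivalence, the simplicial space $[m] \mapsto X[m](t,\dots,t)$ is complete, and the fibers of $X[1](-) \rightarrow X[0]^2$ are $\mathcal S$-local.
\end{definition}

The first of these conditions implies \eqref{seg} for $d^*X$, and the other two are exactly \eqref{cpt} and \eqref{loc} for $d^*X$. Hence:
\begin{equation} \label{reformulation} \tag{$**$}
\parbox{0.82\textwidth}{An injective fibrant $X$ is a $\Theta$-object if and only if every $\Map(\varphi^{\underline c},X)$ is a weak equivalence and $d^*X$ is $\SD$-local.}
\end{equation}

The $\Theta$-objects are the fibrant objects of a localization $\sPsh(\Theta\C)_{\ST}$ \cite[\S 8]{rezktheta}. Iterating this construction, starting from simplicial sets, defines the categories $\Theta_n$ and the model categories $\Thetansp$. When $\sPsh(\C)_{\mathcal S} = \Thetansp$, we thus have $\sPsh(\Theta\C)_{\ST} = \Theta_{n+1}Sp$, and we write $\css(\Thetansp)$ for $\sPsh(\Delta \times \C)_{\SD}$.

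\begin{lemma} \label{graph}
Each map $d^*\varphi^{\underline c}$ lies in $\overline{\SD}$.
\end{lemma}

\begin{proof}
By Proposition \ref{key}, it suffices to show that we get a weak equivalence in $\css$ at each object $c$. Let $\Gamma$ be the graph with vertices $0,\dots,m$ and with $\Hom(c,c_j)$ as its set of edges from $j-1$ to $j$. A morphism $[k](c,\dots,c) \rightarrow [m](\underline c)$ is a map $\delta \colon [k] \rightarrow [m]$ together with a path in $\Gamma$ from $\delta(0)$ to $\delta(k)$. So at $c$ our map is the inclusion of $\Gamma$ into the discrete nerve $N$ of the free category on $\Gamma$.

Let $N^r \subseteq N$ consist of the simplices with $\delta(k)-\delta(0) \leq r$, so that $N^1 = \Gamma$ and $N^m = N$. Let $T_r \subseteq F[r]$ be the union of the first and last faces. Each path of length $r$ defines a map $F[r] \rightarrow N^r$ taking $T_r$ into $N^{r-1}$. Each simplex of $N^r$ outside $N^{r-1}$ comes from a unique such path and a unique simplex of $F[r]$ outside $T_r$. Thus $N^{r-1} \rightarrow N^r$ is a pushout of a coproduct of copies of $T_r \rightarrow F[r]$. For $r \geq 2$ the latter map is an acyclic cofibration in $\css$, since $Z_r \rightarrow Z_{r-1} \times_{Z_{r-2}} Z_{r-1}$ is a weak equivalence for every Segal space $Z$.
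\end{proof}

\begin{prop} \label{counit}
If $W$ is a complete Segal object, then the counit $d^*d_*W \rightarrow W$ is a levelwise weak equivalence, and $d_*W$ is a $\Theta$-object.
\end{prop}

\begin{proof}
Since $d^*$ preserves monomorphisms and levelwise weak equivalences, $d_*W$ is injective fibrant. By adjunction and Lemma \ref{graph}, every $\Map(\varphi^{\underline c},d_*W)$ is a weak equivalence. In particular $d^*d_*W$ satisfies \eqref{seg}, so it is enough to check the counit in degrees $0$ and $1$.

We have $d^*F[0] = F[0]$ and $d^*F[1](c) = \Sigma(Fc)$. So in these degrees the counit at $c$ is
\[ W_0(t) \rightarrow W_0(c) \qquad \text{and} \qquad W_1(c) \times_{W_0(c)^2} W_0(t)^2 \rightarrow W_1(c). \]
Both maps are weak equivalences, since $W$ is globular and $W_1(c) \rightarrow W_0(c)^2$ is a fibration. It follows that $d^*d_*W$ is $\SD$-local, and so $d_*W$ is a $\Theta$-object by \eqref{reformulation}.
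\end{proof}

\begin{theorem} \label{thetamain}
The adjunction
\[ d^* \colon \sPsh(\Theta\C)_{\ST} \rightleftarrows \sPsh(\Delta \times \C)_{\SD} \noloc d_* \]
is a Quillen equivalence. In particular, it is a Quillen equivalence between $\Theta_{n+1}Sp$ and $\css(\Thetansp)$.
\end{theorem}

\begin{proof}
We apply Lemma \ref{criterion}. The functor $d^*$ preserves cofibrations. Proposition \ref{counit} gives the condition on the counit. It also shows that $d^*$ preserves weak equivalences, because $\Map(d^*f,W) \cong \Map(f,d_*W)$.

Finally, suppose that $d^*f$ is a weak equivalence. Since $d^*$ preserves weak equivalences, we may assume that $f$ is a map of $\Theta$-objects. Then $d^*f$ is a map of local objects by \eqref{reformulation}, so it is a levelwise weak equivalence. Hence $f$ is a weak equivalence at $[0]$ and at each $[1](c)$. By locality with respect to the maps $\varphi^{\underline c}$, it is one at every object of $\Theta\C$.
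\end{proof}

\section{Comparison with Segal category objects}

We now prove the second Quillen equivalence. Let $\mathcal P$ be the full subcategory of $\sPsh(\Delta \times \C)$ on the objects $X$ for which $X_0$ is discrete, meaning a constant presheaf of sets. Write $I$ for its inclusion, and define
\[ RW = W|_{\ob(W)}. \]
A map from a discrete presheaf to $W_0$ factors uniquely through $\ob(W)$, so $R$ is right adjoint to $I$ by \eqref{pullback}. A \emph{Segal category object} is a Segal object lying in $\mathcal P$.

\begin{prop} \label{rcounit}
If $W$ is a complete Segal object, then the counit $IRW \rightarrow W$ lies in $\overline{\SD}$.
\end{prop}

\begin{proof}
At each $c$, the counit is fully faithful by Lemma \ref{change}, and it is essentially surjective because $W$ is globular. By Theorem \ref{rezkthm} it is an objectwise equivalence, and Proposition \ref{key} applies.
\end{proof}

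Suppose that $\sPsh(\C)_{\mathcal S} = \Thetansp$. We recall the definition of the model structure $\Secat(\Thetansp)$ on $\mathcal P$ from \cite[6.9]{part1} and \cite[9.2]{part2}. Its cofibrations are the monomorphisms, and $f$ is a weak equivalence when $Lf$ is a Dwyer-Kan equivalence. Here $X \rightarrow LX$ is a natural map to a Segal category object which is a weak equivalence in the model structure for Segal objects; that is, $\Map(-,W)$ takes it to a weak equivalence for every Segal object $W$.

\begin{theorem} \label{secatmain}
The adjunction
\[ I \colon \Secat(\Thetansp) \rightleftarrows \css(\Thetansp) \noloc R \]
is a Quillen equivalence.
\end{theorem}

\begin{proof}
Complete Segal objects are Segal objects, so each map $X \rightarrow LX$ lies in $\overline{\SD}$. Thus a map $f$ of $\mathcal P$ lies in $\overline{\SD}$ if and only if $Lf$ does. By Theorem \ref{dk}, this happens if and only if $Lf$ is a Dwyer-Kan equivalence. So $I$ preserves and reflects weak equivalences. It also preserves monomorphisms, and we conclude by Proposition \ref{rcounit} and Lemma \ref{criterion}.
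\end{proof}

\begin{remark}
In \cite{part1}, a Segal object $W$ is also required to have every $W_m$ a $\Theta_n$-space. The proof above applies equally to that convention, because complete Segal objects have this property. Indeed, by induction on $n$, constant presheaves on $\Theta_n$ are local, and each of the maps $s \colon A \rightarrow B$ defining $\Thetansp$ in \cite[\S 8]{rezktheta} has representable target. So $\Map(s,W_0^{m+1})$ is a weak equivalence, and every component of $\Map(B,W_0^{m+1})$ contains a constant map $(x_0,\dots,x_m)$. The fiber of $W_m \rightarrow W_0^{m+1}$ over this point is levelwise weakly equivalent to $\prod_i M_W(x_{i-1},x_i)$, and so is local. Comparing fibers shows that $\Map(s,W_m)$ is a weak equivalence.
\end{remark}

Theorems \ref{thetamain} and \ref{secatmain} together are the theorem of Bergner and Rezk. We end with a complement, not needed above: the same criterion produces the model structure on $\mathcal P$, and does so for any $\C$ and $\mathcal S$.

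\begin{prop}
The category $\mathcal P$ has a model structure whose cofibrations are the monomorphisms and whose weak equivalences are the maps in $\overline{\SD}$. With this structure, $(I,R)$ is a Quillen equivalence between $\mathcal P$ and $\sPsh(\Delta \times \C)_{\SD}$.
\end{prop}

\begin{proof}
By Smith's theorem \cite[1.7, 1.15]{beke}, two classes of maps in a locally presentable category are the cofibrations and weak equivalences of a model structure if the following hold:
\begin{enumerate}[(a)]
\item the cofibrations are generated by a set;
\item the weak equivalences form an accessible class, closed under retracts and with the two-out-of-three property;
\item the acyclic cofibrations are closed under pushouts and transfinite composition;
\item maps with the right lifting property for all cofibrations are weak equivalences.
\end{enumerate}
Now $\mathcal P$ is the category of presheaves of sets on the category obtained from $\Delta \times \C \times \Delta$ by inverting all maps between objects of the form $([0],c,[k])$. So it is locally presentable and (a) holds \cite[1.12]{beke}. Since $I$ preserves colimits and monomorphisms, (b) and (c) are inherited from the combinatorial model category $\sPsh(\Delta \times \C)_{\SD}$.

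For (d), let $p \colon X \rightarrow Y$ have the lifting property. Lifting against $\varnothing \rightarrow Y$ and $X \amalg X \rightarrow E \times X$ gives a section $\sigma$ of $p$ and a homotopy $E \times X \rightarrow X$ from $\id_X$ to $\sigma p$. The projection $E \times X \rightarrow X$ is an objectwise equivalence, as $\css$ is cartesian \cite[7.2]{rezk}, so it lies in $\overline{\SD}$ by Proposition \ref{key}. Hence $\sigma p$ lies in $\overline{\SD}$, and so does its retract $p$.

The last claim follows from Proposition \ref{rcounit} and Lemma \ref{criterion}.
\end{proof}

\end{document}
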